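\documentclass[aps,prd,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Os}{O_{\!*}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Phase-accurate resonance crossing of extreme mass-ratio inspirals\\ in a perturbed Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extreme mass-ratio inspiral receives a kick in its action variables when it crosses an orbital resonance. For mass ratio $q$ and a stationary deformation of Kerr of size $\epsilon$, the known formulas for this kick leave a waveform phase error of order $1+\epsilon/q$, which does not vanish with $q$. In this work we derive an explicit crossing rule whose phase error does vanish. The incoming and outgoing parts of the trajectory are related by a change of sign of $\sigma=\sqrt{\epsilon+q}$. The leading-order kick therefore becomes accurate to the next order when it is evaluated halfway between the incoming and outgoing data, and locating this midpoint takes one new integral. We prove that the errors are $\sigma^3$ in the actions and $\sigma^3/q$ in the phases, up to an arbitrarily small loss in the exponent. The bounds are uniform from the transient regime into the adiabatic regime $q\ll\epsilon\ll q^{2/3}$, allow resonant islands and phase-dependent fluxes, and exclude only a vanishing fraction of incoming phases. At fixed $\epsilon/q$ the phase error is essentially $q^{1/2}$, the best that a first post-adiabatic description of the incoming orbit permits.
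\end{abstract}

\maketitle

\section{Introduction}

An extreme mass-ratio inspiral (EMRI) completes $10^4$--$10^5$ orbits in the band of a space-borne detector, and its waveform records the spacetime of the central black hole throughout. To test whether this spacetime is Kerr, one writes the metric as $g_{\rm Kerr}+\epsilon h$ and needs templates whose phase is correct to a fraction of a radian. Away from resonances, the first post-adiabatic (1PA) approximation in the mass ratio $q$ provides this accuracy \cite{HF,PW}. It breaks down where an integer combination of the orbital frequencies vanishes \cite{FH,BYH}. Such resonances are common in band \cite{Berry}, and neglecting them can bias the inferred parameters \cite{Levati}.

Pan, Yang, Bernard and Bonga \cite{Pan} reduced the motion near a resonance of a perturbed Kerr spacetime to an effective Hamiltonian with one degree of freedom. With radiation reaction this becomes a pendulum under a constant torque, and the kick in the actions is an integral along its trajectory. The resulting dephasing is of order $\epsilon/q^{3/2}$ in the transient regime $\epsilon\lesssim q$, and $\epsilon^{1/2}/q$ in the adiabatic regime $\epsilon\gg q$. Integrals of the same kind appear in Refs.~\cite{Nei97,vdM}; see also the review \cite{LW}.

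These formulas freeze the coefficients of the pendulum during the crossing. With $\sigma=\sqrt{\epsilon+q}$, the kick is of order $\sigma$ and its relative error is also of order $\sigma$. Over the rest of the inspiral this produces a phase error
\begin{equation}\label{eq:old}
\delta\Psi_{\rm leading}\sim\frac{\sigma^2}{q}=1+\frac{\epsilon}{q}\,.
\end{equation}
It does not decrease with the mass ratio, and it is large in the adiabatic regime.

Several works have gone further in other directions. Refs.~\cite{GYB,MG} treat higher orders in the strength of the resonant forcing, at leading order in $q$. Ref.~\cite{Can} recovers the leading kick from an averaging scheme without small denominators. Lynch \emph{et al.}~\cite{Lynch} reach sub-radian accuracy, with a reported error $O(q^{4/7})$, by integrating partially averaged equations numerically through the resonance. Their scalings are those of the self-force and do not cover $\epsilon\gg q$. The closest analytic results come from the theory of slow-fast systems. Gao, Neishtadt and Okunev \cite{GNO} determined the phase of arrival at a nonlinear resonance of a Hamiltonian system with error $O(\sigma)$, up to a logarithm, which is the accuracy behind Eq.~\eqref{eq:old}. Neishtadt and Su \cite{NS} obtained the kick with error $O(\sigma^3)$ for quasi-linear Hamiltonian systems. The idea of gaining an order by referring the kick to the crossing itself belongs to that line of work. In those systems, however, the unperturbed frequency does not depend on the action, and there is no dissipation.

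In this work we derive an explicit rule for the nonlinear, dissipative problem, with
\begin{equation}\label{eq:new}
\delta\Psi=O\!\left(\frac{\sigma^{3-\nu}}{q}\right)\quad\text{for every }\nu>0\,.
\end{equation}
The bound is uniform in $\epsilon/q$, and tends to zero whenever $\epsilon$ is smaller than $q^{2/3}$ by a power of $q$. The rule needs only the first-order forces and their gradients on the resonance.

The article is organized as follows. In Section~\ref{sec:res} we introduce the resonant equations and state the rule. In Section~\ref{sec:der} we derive it with its error bounds. In Section~\ref{sec:imp} we evaluate it in closed form and discuss its effect on the waveform. We conclude in Section~\ref{sec:con}. Appendix~\ref{app} contains the estimates for the frozen pendulum. We use geometric units and set the black hole mass to one.

\section{Effective Resonant Dynamics}\label{sec:res}

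\subsection{Equations of Motion}

We use the Kerr action-angle variables $(J,\psi)$, with Boyer--Lindquist time $t$ as the evolution parameter. The specific energy is $E(J)$ and the frequencies are $\Omega=\nabla E$, where $\nabla=\partial/\partial J$. Consider an isolated resonance with integer vector $N$ and resonant angle $Q=N\cdot\psi$. After a Near Identity Transformation has removed the non-resonant harmonics \cite{Pan,vdM,Lynch}, the motion obeys
\begin{equation}\label{eq:eom}
\dot J=-\epsilon N\partial_QH+qG\,,\qquad
\dot\psi=\Omega+\epsilon\nabla H+qg\,.
\end{equation}
Here $H(J,Q;\epsilon)$ comes from $h$, while $G$ and $g$ come from the self-force and depend on $(J,Q,\epsilon,q)$. All are smooth and $2\pi$-periodic in $Q$, with any number of harmonics. Our results are statements about the solutions of Eq.~\eqref{eq:eom}.

We denote the first-order forces by
\begin{equation}
F=-\epsilon N\partial_QH+qG\,,\qquad f=\epsilon\nabla H+qg\,,
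\end{equation}
with $H,G,g$ evaluated at $\epsilon=q=0$. A bar denotes the average over $Q$ and a tilde the remainder, so $\bar F=q\bar G$. We also define
\begin{equation}
\omega=N\cdot\Omega\,,\quad \Gamma=\bar G\cdot\nabla\omega\,,\quad
\beta=N\cdot\nabla\omega\,,\quad \eta=\frac{q}{\sigma^2}\,.
\end{equation}
The resonant surface $\Sigma$ is $\omega=0$. We work near a compact patch of it and assume the following.
\begin{enumerate}
\item[(i)] $\Gamma\neq0$ and $\beta\neq0$. We choose the sign of $N$ so that $\Gamma>0$.
\item[(ii)] $q\ge\sigma^{3-c}$ for a fixed $c\in(0,1)$. Equivalently, $\sigma\le\eta\,\sigma^{c}$.
\item[(iii)] If $\epsilon/q$ is unbounded, the critical points of $H$ as a function of $Q$ are non-degenerate on $\Sigma$.
\end{enumerate}
Let $y(J)$ be two independent linear combinations of the actions with $y(N)=0$. They are conserved when $q=0$, and they are coordinates on $\Sigma$ because $\beta\ne0$.

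\subsection{Labels of an Inspiral}

Let $x(J)$ be the slow time that the adiabatic inspiral $dJ/dx=\bar G$ takes to go from $\Sigma$ to $J$. It is negative before the crossing. Let $J_\Sigma(J)$ be the point where this inspiral meets $\Sigma$, and let $\Psi(J)=\int_0^x\Omega\,dx$ along it. The quantities
\begin{equation}\label{eq:l0}
\ell^0=\big(qt-x,\ y(J_\Sigma),\ q\psi-\Psi\big)
\end{equation}
are constant in the adiabatic approximation. At 1PA order they are replaced by
\begin{equation}\label{eq:labels}
(qt_*,\ y_*,\ q\psi_*)=\ell^0+\sigma^2\ell^1(J,Q)\,,
\end{equation}
with $\ell^1$ constructed in Sec.~\ref{sec:out}. Its oscillating part is the usual averaging transformation, and its mean accounts for the 1PA forcing. That forcing has a double pole at $x=0$, and we fix the constant of integration by taking the Hadamard finite part.

We call $t_*,y_*,\psi_*$ and $Q_*=N\cdot\psi_*$ the labels of the inspiral. They are the integration constants of the 1PA solution: the time, position and phases at which it would meet $\Sigma$ if its pole and logarithm were dropped. At any small fixed distance from $\Sigma$, Eq.~\eqref{eq:labels} is conserved up to $O(\sigma^4)$. We use subscripts $-$ and $+$ for the labels there before and after the crossing. The problem is to find the second set from the first.

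\subsection{Resonance Crossing}\label{sec:rule}

Define $w(J,Q)$ and $M(J,Q)$ by
\begin{equation}
\partial_Qw=-\frac{\tilde F\cdot\nabla\omega}{q\Gamma}\,,\qquad \bar w=0\,,\qquad M=Q-w\,.
\end{equation}
With $J$ frozen at the point $y_*$ of $\Sigma$, the equation $\ddot Q=F\cdot\nabla\omega$ has the energy integral
\begin{equation}\label{eq:frozen}
\tfrac12\dot Q^2=q\Gamma\,(M-Q_*)\,.
\end{equation}
This is the pendulum of Ref.~\cite{Pan} with an arbitrary potential. It has islands when $M$ is not monotonic. The orbit arrives from large $Q$, turns at the largest root $Q_t$ of $M=Q_*$, and returns. We write the regularized time integral of a function $\varphi$ along this orbit as
\begin{equation}\label{eq:bracket}
\br{\varphi}=2\ \underset{\Lambda\to\infty}{\rm FP}\int_{Q_t}^{\Lambda}\frac{\varphi\,dQ}{\sqrt{2q\Gamma(M-Q_*)}}\,.
\end{equation}
We need this only when $\varphi$ is periodic, or $M-Q_*$ times a periodic function. Integration by parts then shows that the integral is a constant plus an asymptotic series in half-integer powers of $\Lambda$ with periodic coefficients. The finite part FP is that constant. The bracket is a function of $(y_*,Q_*)$.

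The new ingredient is
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa={}&(1-\partial_Qw)\,N\cdot f-F\cdot\nabla w\\
&+(M-Q_*)\,\frac{(\Pi\tilde F)\cdot\nabla\Gamma}{\Gamma}\,,
\end{split}
\end{equation}
where $\Pi X=X-\bar G\,(X\cdot\nabla\omega)/\Gamma$ projects onto $\Sigma$ along the inspiral. The gradients are taken in the full action space and then evaluated on $\Sigma$.

The crossing rule has two steps. First find the midpoint,
\begin{equation}\label{eq:mid}
y_m=y_-+\tfrac12\br{y(F)}_-\,,\qquad Q_m=Q_-+\tfrac12\br{\kappa}_-\,,
\end{equation}
with the brackets evaluated at $(y_-,Q_-)$. Then evaluate the jumps at $(y_m,Q_m)$:
\begin{subequations}\label{eq:rule}
\begin{align}
t_+-t_-&=\br{1}_m+O(\sigma^{3-\nu}/q)\,,\\
y_+-y_-&=\br{y(F)}_m+O(\sigma^{3-\nu})\,,\\
\psi_+-\psi_-&=\Omega(y_m)\br{1}_m+O(\sigma^{3-\nu}/q)\,,\\
Q_+-Q_-&=\br{\kappa}_m+O(\sigma^{4-\nu}/q)\,.
\end{align}
\end{subequations}

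Orbits that pass too close to a saddle of the pendulum must be excluded. We set $R=\sigma^{-\delta}$ and call the incoming labels \emph{admissible} if, at $y=y_-$,
\begin{equation}\label{eq:adm}
|M-Q_-|+\eta\,(\partial_QM)^2\ge R^{-1}\quad\text{for all }Q\,.
\end{equation}

\medskip\noindent\textbf{Main result.} \emph{Assume (i)--(iii) and fix $\nu>0$. For every sufficiently small $\delta>0$ there is a $\sigma_0>0$ such that the following holds for $\sigma<\sigma_0$. Each solution of Eq.~\eqref{eq:eom} with admissible incoming labels crosses the resonance without capture and satisfies Eq.~\eqref{eq:rule}, with constants independent of $\epsilon$ and $q$. For each $y_-$, the fraction of phases $Q_-$ that are not admissible is $O(\sigma^{\delta/2})$.}
\medskip

The averaged actions of the outgoing 1PA solution, and its phases multiplied by $q$, depend smoothly on $(qt_+,y_+,q\psi_+)$. Thus Eq.~\eqref{eq:rule} implies Eq.~\eqref{eq:new}.

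\section{Derivation of the Crossing Rule}\label{sec:der}

In this section $A\lesssim B$ and $A=\Os(B)$ both mean $|A|\le CR^nB$. Neither $C$ nor $n$ depends on $\epsilon$ or $q$, and $n$ does not depend on $\delta$. Powers of $\ln\sigma$ are $\Os(1)$, and any such factor is below $\sigma^{-\nu}$ once $\delta$ is small.

We shift $Q$ by a multiple of $2\pi$ so that the turning point for the incoming labels lies in $[0,2\pi)$. Since $\eta w=O(1)$, this makes $\eta Q_-=O(1)$. We solve the equations separately on the two sides of
\begin{equation}
Q=\Lambda:=R^2/\eta
\end{equation}
and match the solutions there.

\subsection{Away from the Resonance}\label{sec:out}

Expand $\dot J=\sum_{j\ge1}\sigma^{2j}F_j$ and $\dot\psi=\Omega+\sum_{j\ge1}\sigma^{2j}f_j$, whose coefficients are polynomials in $\eta$. On functions of $(J,Q)$,
\begin{equation}
\frac{d}{dt}=\omega\partial_Q+\sum_{j\ge1}\sigma^{2j}D_j\,,\quad D_j=F_j\cdot\nabla+N\cdot f_j\,\partial_Q\,.
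\end{equation}
By construction $d\ell^0/dt=\sum_{j\ge1}\sigma^{2j}r_j(J,Q)$, where the $r_j$ are smooth and $r_1=\tilde F_1\cdot\nabla\ell^0$ has zero mean. We look for conserved quantities
\begin{equation}
\cL=\ell^0+\sum_{j=1}^k\sigma^{2j}\ell^j(J,Q)\,.
\end{equation}
At order $\sigma^{2j+2}$ this requires
\begin{equation}\label{eq:rec}
\omega\,\partial_Q\ell^{j+1}=-r_{j+1}-\sum_{i=1}^jD_i\,\ell^{j+1-i}\,.
\end{equation}
For $j\ge1$ the average of Eq.~\eqref{eq:rec} reads $\eta\,\partial_x\bar\ell^j=S_j$. Here $S_j$ is known from the earlier steps and $\partial_x=\bar G\cdot\nabla$. We take $\bar\ell^j$ to be the finite-part integral of $S_j/\eta$ from $x=0$, in which terms singular at $x=0$ are integrated with no additive constant. The oscillating part of Eq.~\eqref{eq:rec} then gives $\tilde\ell^{j+1}$.

Dividing by $\eta$ costs nothing. At $\eta=0$ the motion in $(J,Q)$ is Hamiltonian with one degree of freedom, and it is periodic away from $\Sigma$. The partial sum through $\tilde\ell^{j+1}$ is then a function of $(J,Q)$ with time derivative $-\sigma^{2j+2}S_j+O(\sigma^{2j+4})$. This derivative must average to zero over a period, so $S_j=0$ at $\eta=0$. By induction, every $\ell^j$ is a polynomial in $\eta$.

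Each $\sigma^{2j}\ell^j$ is a finite sum of terms
\begin{equation}\label{eq:terms}
\sigma^{2j}x^m(\ln|x|)^l\,u(J,Q)\,,
\end{equation}
with $u$ smooth across $\Sigma$. We call $2j+m$ the weight of such a term. It is the order in $\sigma$ when $x\sim\sigma$. The recursion never lowers the weight: a gradient or a division by $\omega$ lowers $m$ by at most one, and this is compensated by the integration in $x$ or by the extra factor $\sigma^2$. A new logarithm arises only from integrating $1/x$, and has weight $2j$. Hence all terms have weight at least one, and those with logarithms have weight at least two.

The component $qQ_*$ is better behaved. The function $\Phi=N\cdot\Psi$ obeys $\bar G\cdot\nabla\Phi=\omega$ and vanishes on $\Sigma$, so
\begin{equation}\label{eq:Phi}
\Phi=\frac{\omega^2}{2\Gamma}+\frac{\bar G\cdot\nabla\Gamma}{6\Gamma^3}\,\omega^3+O(\omega^4)\,.
\end{equation}
Thus $\nabla\Phi/\omega$ is smooth. It follows that this component of $\ell^1$ is smooth, and that its mean vanishes on $\Sigma$. Continuing the recursion, this component of $\cL$ is
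\begin{equation}\label{eq:LQ}
qQ-\Phi-qw+(\text{terms of weight}\ge3)\,,
\end{equation}
and its logarithms have weight at least four.

For $|x|\ge\sigma$ the truncation leaves
\begin{equation}\label{eq:resid}
\frac{d\cL}{dt}=O\big(\sigma^{2k+2}|x|^{-2k}|\ln\sigma|^{C_k}\big)\,.
\end{equation}
Where $|x|$ is at least of order $\sigma R$, the change of $\cL$ over a time $O(1/q)$ is therefore $O(R^{-2k}|\ln\sigma|^{C_k}/\eta)$. We choose $k$ so large that this, and $R^{3-2k}/\eta$, are below $\sigma^{10}$. We call such errors negligible and omit them.

The conservation of $\cL$ also controls the orbit. Its first component gives $x=q(t-t_*)+O(\sigma/R)$, so the time spent in this region is indeed $O(1/q)$. By Eqs.~\eqref{eq:Phi} and \eqref{eq:LQ}, $|x|$ is at least of order $\sigma R$ as long as $Q\ge\Lambda$. There $\dot Q=\omega+O(\sigma^2)$ has the sign of $x$. So the incoming orbit reaches $Q=\Lambda$, and an orbit that later passes this value with $\dot Q>0$ leaves the resonance. On either side, the value of $\cL$ at $Q=\Lambda$ equals the labels \eqref{eq:labels} up to $O(\sigma^4)$.

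\subsection{Inside the Resonance}\label{sec:in}

Since $\beta\ne0$, we may use $(p,Q,y)$ as coordinates, with $p=\dot Q$. At $q=0$, let $I$ be the action conjugate to $Q$. The conserved energy then obeys $\partial_p(E+\epsilon H)=p\,\partial_pI$. With $\beta_\Sigma(y)$ and $E_\Sigma(y)$ the values on $\Sigma$, we can therefore write
\begin{equation}
\beta_\Sigma\,(E+\epsilon H-E_\Sigma)=\tfrac12v^2+\epsilon U(Q,y)\,,
\end{equation}
where $v=p/\rho$ and $\rho=1+O(|p|+\epsilon)$ is smooth. For $q>0$ we keep the same function $\rho(p,Q,y;\epsilon)$. The vector field changes by $q$ times a smooth field with no $Q$ component. With $z=(qt,y,q\psi)$, Eq.~\eqref{eq:eom} becomes exactly
\begin{equation}\label{eq:vz}
\dot Q=\rho v\,,\quad \dot v=\rho\,(-\epsilon\,\partial_QU+q\gamma)\,,\quad \dot z=q\rho Z\,,
\end{equation}
with $\gamma$ and $Z$ smooth functions of $(v,Q,y,\epsilon,q)$. We write $Y$ for the $y$ components of $Z$.

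Consider the orbit through a turning point $v=0$, $Q=Q_t$, $z=z_t$. Put $v=\sigma P$ with $P>0$, and \emph{let $\sigma$ take either sign}. Positive $\sigma$ describes the outgoing branch and negative $\sigma$ the incoming one. With $Q$ as the independent variable, both branches obey
\begin{equation}\label{eq:inner}
\frac{d}{dQ}\frac{P^2}{2}=-\partial_Q\cV+\sigma\eta P\gamma_1\,,\qquad
\frac{dz}{dQ}=\frac{\sigma\eta Z}{P}\,,
\end{equation}
where $\gamma_1=(\gamma-\gamma|_{v=0})/v$ and
\begin{equation}
\cV(Q,y)=(1-\eta)U-\eta\int_0^Q\gamma|_{v=0}\,dQ\,.
\end{equation}
The parameters $\epsilon$ and $q$ depend only on $\sigma^2$. The two branches are thus a single family of solutions, evaluated at opposite values of $\sigma$. This symmetry underlies the rule.

We compare with the frozen orbit,
\begin{equation}
\tfrac12P_0^2=b(Q):=\cV(Q_t,y_t)-\cV(Q,y_t)\,.
\end{equation}
Let $Q_0=M(Q_t)$ at $y=y_t$. Up to $\Os(\sigma^2)$ in the $C^2$ norm, $b=\eta\Gamma(M-Q_0)$, which is Eq.~\eqref{eq:frozen}. We parametrize turning points by $a_t=(y_t,\eta Q_0)$, with $Q_t$ the largest root of $M=Q_0$.

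Let $\mathcal B$ be the ball of radius $\eta|\sigma|^{c/2}$ around $a_-=(y_-,\eta Q_-)$. By assumption (ii), for small $\delta$ this radius is much larger than any $\Os(|\sigma|)$ quantity we shall meet. It is also small enough that Eq.~\eqref{eq:adm} persists on $\mathcal B$, up to a constant factor. Writing $\xi=Q-Q_t$, we show in Appendix~\ref{app} that on $\mathcal B$
\begin{equation}\label{eq:bounds}
\eta\,\xi\lesssim P_0^2\,,\qquad \int_{Q_t}^Q\frac{dQ'}{P_0}\lesssim1+\xi\,.
\end{equation}
We also show there that the integrals
\begin{equation}\label{eq:stab}
\eta\int_{Q_t}^{\Lambda}\frac{\varphi\,dQ}{P_0}\,,\qquad \|\varphi\|_{C^1}\lesssim1\,,
\end{equation}
change by $\Os(\varrho)$ when $b$ and $\varphi$ change by $\varrho$ in $C^2$ and $C^1$, respectively.

Let $D=(P^2-P_0^2)/2$. Integrating the first of Eqs.~\eqref{eq:inner} by parts and using the second gives the exact relation
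\begin{equation}\label{eq:D}
\begin{split}
D(Q)=\sigma\eta\int_{Q_t}^Q\frac{dQ'}{P}\Big\{&\big[\partial_y\cV(Q',y)-\partial_y\cV(Q,y)\big]\cdot Y\\
&+P^2\gamma_1\Big\}\,,
\end{split}
\end{equation}
where $y,P,Y,\gamma_1$ are evaluated on the orbit at $Q'$. For $Q\le\Lambda$ the square bracket is $\Os(\min(1,\xi))$.

The ratio $P/P_0$ tends to one at the turning point. As long as it stays in $[1/2,2]$, Eqs.~\eqref{eq:inner}, \eqref{eq:bounds} and \eqref{eq:D} give
\begin{equation}\label{eq:boot}
z-z_t=\Os(|\sigma|)\,,\qquad D\lesssim|\sigma|\eta\,\xi\lesssim|\sigma|P_0^2\,.
\end{equation}
Hence $P/P_0=1+\Os(|\sigma|)$, and the ratio never leaves that interval. In particular, both branches reach $Q=\Lambda$ without turning again. This relative bound holds at each of the $\sim1/\eta$ saddles that the orbit passes, and it is what makes the result uniform in $\epsilon/q$.

We now insert Eq.~\eqref{eq:boot} into Eq.~\eqref{eq:D}. The same estimates give $D=\sigma D_{(1)}+\Os(\sigma^2P_0^2)$, where $\sigma D_{(1)}$ is Eq.~\eqref{eq:D} evaluated on the frozen orbit with $v=0$ in $Y$ and $\gamma_1$. Inserting this into the equation for $z$, we find at $Q=\Lambda$
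\begin{equation}\label{eq:exp}
\begin{split}
P&=P_0+\sigma D_{(1)}/P_0+\Os(\sigma^2)\,,\\
z&=z_t+\sigma z_1+\sigma^2z_2+\Os(|\sigma|^3)\,.
\end{split}
\end{equation}
The coefficients are $\Os(1)$ and do not depend on the sign of $\sigma$. Moreover, $D_{(1)}$ and $z_1$ are integrals of the type \eqref{eq:stab}.

\subsection{Matching}\label{sec:match}

At $Q=\Lambda$ the ratio $x/\sigma$ is positive, of order $R$, and a smooth function of $(\sigma,P,y)$. A term \eqref{eq:terms} becomes
\begin{equation}
\sigma^{2j+m}(x/\sigma)^m\big[\ln|\sigma|+\ln(x/\sigma)\big]^l\,u\,,
\end{equation}
which is smooth in the signed $\sigma$ apart from the explicit $\ln|\sigma|$. We substitute Eq.~\eqref{eq:exp} and use the weights found in Sec.~\ref{sec:out}. Returning to $\sigma>0$, the labels of the two branches are
\begin{equation}\label{eq:pm}
\begin{split}
(qt_\pm,y_\pm,q\psi_\pm)&=z_t\pm\sigma A+\sigma^2B+\Os(\sigma^3)\,,\\
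\eta Q_\pm&=\eta Q_0\pm\sigma A'+\Os(\sigma^2)\,.
\end{split}
\end{equation}
The second line follows from Eq.~\eqref{eq:LQ} divided by $\sigma^2$. Its leading term is $\eta M(\Lambda)-P_0^2/(2\Gamma)=\eta Q_0+\Os(\sigma^2)$. Raising $k$ adds only decaying powers of $P$, so the exponent hidden in $\Os$ does not depend on $k$.

The coefficient $B=\Os(1)$ contains logarithms, double integrals and second-order forces. It is the same on both branches and \emph{cancels in the jump}.

The coefficients $A$ and $A'$ are smooth functions of $y_t$, $P_0(\Lambda)$, $z_1$ and $D_{(1)}$, with $\Os(1)$ derivatives. By the stability of Eq.~\eqref{eq:stab}, they change by $\Os(\varrho)$ when $a_t$ changes by $\varrho$. For the same reason we may compute them with the leading-order forces, at a cost $\Os(\sigma^2)$ that is already allowed for in Eq.~\eqref{eq:pm}.

Once this is done, $A$ and $A'$ are coefficients in the expansion of $\cL$ in $\sigma$ at fixed $\eta$, $a_t$ and $\Lambda$. Their derivatives with respect to $\Lambda$ are the corresponding coefficients of $(d\cL/dt)/\dot Q$. These come from the terms of lowest weight in the residual \eqref{eq:resid}, and are $O(P_0^{-2k-1})$ and $O(P_0^{1-2k})$. Since $P_0^2\simeq2\eta\Gamma Q$ for $Q\ge\Lambda$, both coefficients differ from their limits as $\Lambda\to\infty$ by $O(R^{3-2k}/\eta)$. This is negligible, so it remains to compute the limits, which we may do at fixed $\eta$.

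\subsection{The Jumps}

To first order in $\sigma$, $z-z_t$ is the integral of $\dot z\,dQ/\dot Q$ along the frozen orbit. The other contributions to $\sigma A$ come from $x$, $J_\Sigma-J$, $\Psi$ and the terms \eqref{eq:terms} of weight one. Each is an odd power of $\dot Q$ times a periodic function of $Q$. By Eq.~\eqref{eq:frozen} these contain only half-integer powers of $\Lambda$, and have no constant term. The limit is therefore the finite part of the integral:
\begin{equation}\label{eq:A}
2\sigma A=\big(q\br{1},\ \br{y(F)},\ q\Omega\br{1}\big)\,.
\end{equation}

For $A'$, differentiate Eq.~\eqref{eq:Phi} to get
\begin{equation}
\tilde F\cdot\nabla\Phi=-q\,\omega\,\partial_Qw-\frac{\omega^2}{2\Gamma^2}(\Pi\tilde F)\cdot\nabla\Gamma+O(\sigma^2\omega^3)\,.
\end{equation}
We combine this with $\bar G\cdot\nabla\Phi=\omega$ and
\begin{equation}
\dot w=(\omega+N\cdot f)\,\partial_Qw+F\cdot\nabla w+O(\sigma^4)\,.
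\end{equation}
For $\omega=O(\sigma)$ the terms linear in $\omega$ cancel, leaving
\begin{equation}
\begin{split}
\frac{d}{dt}\Big(Q-\frac{\Phi}{q}-w\Big)={}&(1-\partial_Qw)N\cdot f-F\cdot\nabla w\\
&+\frac{\omega^2}{2q\Gamma^2}(\Pi\tilde F)\cdot\nabla\Gamma+O(\sigma^3)\,.
\end{split}
\end{equation}
On the frozen orbit $\omega^2=2q\Gamma(M-Q_0)$, so the right side is $\kappa$. At the turning point $\omega=O(\sigma^2)$, and the quantity being differentiated equals $Q_0+O(\sigma^2)$. The terms of weight three in Eq.~\eqref{eq:LQ} are again odd powers of $\dot Q$ times periodic functions. Hence
\begin{equation}\label{eq:Ap}
2\sigma A'=\eta\br{\kappa}\,.
\end{equation}

We must still show that the given incoming orbit has a turning point in $\mathcal B$. Let $T(a_t)$ be the components $(y_*,\eta Q_*)$ of $\cL$ at $Q=\Lambda$ on the incoming branch through $a_t$. The map $T$ is continuous, and $T(a)-a=\Os(\sigma)$ by Eq.~\eqref{eq:pm}. The given orbit has a value $a_{\rm in}=a_-+O(\sigma^2)$ there. The map $a\mapsto a-T(a)+a_{\rm in}$ sends $\mathcal B$ into itself, so Brouwer's theorem gives an $a_t$ with $T(a_t)=a_{\rm in}$.

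On the section $Q=\Lambda$, the map $(y,P)\mapsto(y_*,\eta Q_*)$ is within $\Os(\sigma)$ in $C^1$ of $(y,\ \eta M-P^2/2\Gamma)$, and is injective. The two orbits thus have the same $(y,P)$ there. The equations for $(Q,v,y)$ are closed, so they coincide. The given orbit turns once and leaves, without capture.

Finally, let $\Delta=(\br{y(F)},\eta\br{\kappa})$. By Sec.~\ref{sec:match}, $\Delta=\Os(\sigma)$, and both $\Delta$ and $q\br{1}$ change by $\Os(\sigma\varrho)$ when their argument changes by $\varrho$. Equations~\eqref{eq:pm}, \eqref{eq:A} and \eqref{eq:Ap} give
\begin{equation}
a_t=a_-+\tfrac12\Delta(a_t)+\Os(\sigma^2)=a_m+\Os(\sigma^2)\,,
\end{equation}
where $a_m=(y_m,\eta Q_m)$ is the midpoint \eqref{eq:mid}. We subtract the two signs in Eq.~\eqref{eq:pm} and replace $a_t$ by $a_m$, which costs $\Os(\sigma^3)$. The result is Eq.~\eqref{eq:rule}. The fraction of excluded phases is bounded in Appendix~\ref{app}, and this completes the proof.

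\section{Impact on EMRI Waveforms}\label{sec:imp}

\subsection{Closed Form of the Kick}

The bracket of $F\cdot\nabla\omega=\ddot Q$ vanishes, so $\br{F}$ is tangent to $\Sigma$. It is the displacement of the point $J_\Sigma$. Subtracting the drift $q\bar G\br{1}$ gives the kick at fixed time,
\begin{equation}\label{eq:kick}
\br{\tilde F}=-\epsilon N\br{\partial_QH}+q\br{\tilde G}\,.
\end{equation}
The first term is the kick of Ref.~\cite{Pan}, and is parallel to $N$. The second comes from the phase dependence of the self-force, and in general is not.

When there are no islands, every bracket in the rule can be expanded in a series. For periodic $\varphi$ we use $M$ as the integration variable and write $\varphi\,dQ=\sum_n\varphi_ne^{inM}dM$, with
\begin{equation}
\varphi_n=\frac{1}{2\pi}\int_0^{2\pi}\varphi\,e^{-inM}dQ\,.
\end{equation}
The $n=0$ term has zero finite part and the others are Fresnel integrals. For $j=0,1$,
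\begin{equation}\label{eq:series}
\br{(M-Q_*)^j\varphi}=\tau\sum_{n\ne0}\Big(\frac{i}{2n}\Big)^j\frac{\varphi_n}{\sqrt{|n|}}\,e^{inQ_*+i\frac{\pi}{4}{\rm sgn}\,n}\,,
\end{equation}
where $\tau=\sqrt{2\pi/(q\Gamma)}$.

For a single harmonic $H=H_{\rm res}\sin Q$ with $\tilde G=0$, we have $M=Q-\lambda\sin Q$ with $\lambda=\epsilon\beta H_{\rm res}/(q\Gamma)$. This is Kepler's equation, and for $|\lambda|<1$ its classical solution in Bessel functions $\mathsf J_n$ gives
\begin{equation}\label{eq:bessel}
\br{1}=2\tau\sum_{n\ge1}\frac{\mathsf J_n(n\lambda)}{\sqrt n}\cos\Big(nQ_*+\frac{\pi}{4}\Big)\,.
\end{equation}
The kick is $-(q\Gamma/\beta)\br{1}N$. Its term linear in $\lambda$ is the usual stationary-phase result \cite{FH,BYH,Pan}. With islands, the brackets remain the one-dimensional integrals \eqref{eq:bracket}.

\subsection{Size of the Correction}

To see that the midpoint matters, take one degree of freedom with $E=J^2/2$, $N=1$, $H=\sin Q$, $g=0$ and $G=\Gamma_0-\alpha J$. Then
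\begin{equation}
\ddot Q=q(\Gamma_0-\alpha\dot Q)-\epsilon\cos Q\,,\qquad \lambda=\frac{\epsilon}{q\Gamma_0}\,.
\end{equation}
Equation~\eqref{eq:kappa} gives $\kappa=-q\alpha w(1-\partial_Qw)$, and an integration by parts gives $\br{\kappa}=2q\alpha\br{M-Q_*}$. The same value follows directly from the energy lost to the damping term.

Let $\chi=Q_-+\pi/4$. For small fixed $\lambda$, Eq.~\eqref{eq:series} gives $\br{1}\simeq\lambda\tau\cos\chi$ and $\br{\kappa}\simeq-q\alpha\lambda\tau\sin\chi$. Therefore, as $q\to0$,
\begin{equation}\label{eq:ex}
t_+-t_--\br{1}_-\ \to\ \frac{\pi\alpha\lambda^2}{\Gamma_0}\sin^2\chi+O(\lambda^3)\,.
\end{equation}
This is the error of the leading-order formula. It shifts the later phase by a finite amount, as anticipated in Eq.~\eqref{eq:old}.

Liouville's theorem offers an independent check. The flow contracts area at the rate $q\alpha$, which requires $dQ_+/dQ_-=e^{-q\alpha(t_+-t_-)}$. Averaging over $Q_-$, the mean delay must be $q\alpha/2$ times the mean square delay, or $\pi\alpha\lambda^2/(2\Gamma_0)$ for small $\lambda$. The leading-order delay \eqref{eq:bessel} has zero mean, and Eq.~\eqref{eq:ex} supplies exactly this value.

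\subsection{Limit Set by the Incoming Phase}\label{sec:floor}

Fix $\epsilon/q$, and take an interval of admissible phases on which $\br{1}$ is not constant. By Eq.~\eqref{eq:rule}, $t_+$ varies across it by an amount of order $q^{-1/2}$. Divide the interval into pieces of length $q$. On at least one of them, $t_+$ varies by an amount of order $q^{1/2}$ or more.

A 1PA evolution determines $Q_-$ only up to $O(q)$. No treatment of the crossing, analytic or numerical, can therefore guarantee an error below order $q^{1/2}$ from that input. Our exponent $1/2$ is smaller than the $4/7$ reported for the switching scheme of Ref.~\cite{Lynch}. However, a gain beyond $1/2$ can be guaranteed in the waveform only if the incoming phase is known beyond 1PA order.

\section{Discussion and Conclusion}\label{sec:con}

We have shown that a 1PA inspiral can be continued through a resonance of a perturbed Kerr spacetime by the explicit rule in Eqs.~\eqref{eq:mid} and \eqref{eq:rule}. The phase error falls from $(\epsilon+q)/q$ for the effective Hamiltonian formula of Ref.~\cite{Pan} to essentially $(\epsilon+q)^{3/2}/q$. The rule covers the transient regime, the appearance of islands, and the adiabatic regime up to $\epsilon\sim q^{2/3}$. Second-order forces enter through the 1PA evolution on either side, but not through the jumps.

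The result also bears on a question raised in Ref.~\cite{Pan}: whether the phase at a later resonance can be predicted. With a leading-order kick it generally has an error of order one or larger. With the midpoint rule its error tends to zero, so the next kick is predicted at leading order. At fixed $\epsilon/q$, the second resonance amplifies this error by another factor $q^{-1/2}$. Sub-radian accuracy beyond it would need higher orders, both in the crossing and in the evolution before it.

Our analysis is restricted to one isolated resonance, described by the reduced equations \eqref{eq:eom}. It does not cover overlapping resonances, crossings with $\Gamma=0$ or $\beta=0$, or the excluded phases near the separatrix, where capture may occur. The bounds are asymptotic, and we have not evaluated their constants or compared the rule with numerical inspirals. Such a comparison is the natural next step.

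\appendix
\section{Estimates for the Frozen Orbit}\label{app}

The function $b$ of Sec.~\ref{sec:in} has bounded derivatives, and increases over each period by a constant comparable to $\eta$. Equation~\eqref{eq:adm} gives
\begin{equation}\label{eq:admb}
|b|+b'^2\ge c_1\eta/R\,,
\end{equation}
with $c_1>0$. This persists, with a smaller constant, under the changes of $b$ considered in Sec.~\ref{sec:in}, which are $\Os(\eta|\sigma|^{c/2})$. In particular the zeros of $b$ stay simple, so $Q_t$ is continuous on $\mathcal B$.

\emph{Lower bound on $P_0$.} Equation~\eqref{eq:admb} gives $s:=b'(Q_t)\ge(c_1\eta/R)^{1/2}$. Since $b''$ is bounded, $b'$ lies between $s/2$ and $2s$ for $0\le\xi\le\xi_0$, where $\xi_0$ is a small constant times $(\eta/R)^{1/2}$. Thus $\sqrt\eta\,\xi\lesssim b$ there, and $\eta\lesssim b$ at $\xi_0$.

For $\xi\ge\xi_0$, $b$ is positive. Its minimum is attained at $\xi_0$ or at a critical point, where Eq.~\eqref{eq:admb} applies. Adding the growth per period gives
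\begin{equation}\label{eq:grow}
\eta(1+\xi)\lesssim b\qquad(\xi\ge\xi_0)\,.
\end{equation}
This proves the first bound in Eq.~\eqref{eq:bounds}.

\emph{Time per period.} The range $\xi\le\xi_0$ contributes $O(\sqrt{\xi_0/s})=O(1)$ to $\int dQ/P_0$. If $\eta$ is bounded away from zero, each later period contributes $\Os(1)$ by Eq.~\eqref{eq:grow}.

If $\eta$ is small, then $b'=-\beta\,\partial_QH+O(\eta)$ in $C^1$, and assumption (iii) bounds $|b'|+|b''|$ from below. Each period then splits into a bounded number of intervals, on each of which $|b'|$ or $|b''|$ is bounded from below. The set where $0<b\le u$ therefore has measure $O(\sqrt u)$ in each period. Together with Eq.~\eqref{eq:grow}, this bounds the contribution of a period by $O(|\ln|\sigma||)$. The second bound in Eq.~\eqref{eq:bounds} follows.

\emph{Stability.} We interpolate linearly between the two choices of $(b,\varphi)$ and differentiate Eq.~\eqref{eq:stab}, splitting the integral at the fixed point $Q_1=Q_t+\xi_0$. The change of $\varphi$ contributes $\Os(\varrho)$ by Eq.~\eqref{eq:bounds}. On $Q\ge Q_1$, the change of $b$ contributes
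\begin{equation}
\lesssim\eta\varrho\int_{Q_1}^\Lambda\frac{dQ}{P_0^3}\lesssim\varrho\int_{Q_1}^\Lambda\frac{dQ}{(1+\xi)P_0}\lesssim\varrho\,,
\end{equation}
where the last step sums a harmonic series over the periods.

On $Q\le Q_1$ we write the integral as $\eta\int_0^{P_0(Q_1)}(\varphi/b')\,dP_0$. At fixed $P_0$, $Q$ moves by $O(\varrho/s)$, so the integrand changes by $\Os(\varrho/s^3)$. The upper limit is of order $(s\xi_0)^{1/2}$, and moves by $O(\varrho/(s\xi_0)^{1/2})$. The total change is
\begin{equation}
\lesssim\eta\varrho\,\big(\xi_0^{1/2}s^{-5/2}+\xi_0^{-1/2}s^{-3/2}\big)\lesssim\varrho\,.
\end{equation}

\emph{Excluded phases.} A phase $Q_-$ that violates Eq.~\eqref{eq:adm} lies within $1/R$ of the image under $M$ of the set where $|\partial_QM|<(\eta R)^{-1/2}$. Since $M(Q+2\pi)=M(Q)+2\pi$, it suffices to consider one period.

If $\eta$ is bounded away from zero, $\partial_Q^2M$ is bounded. We cover the period by $O(R^{1/2})$ intervals of length $R^{-1/2}$. On each one that meets the set, $M$ varies by $O(1/R)$. The excluded measure is therefore $O(R^{-1/2})$.

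If $\eta$ is small, assumption (iii) confines the set to a bounded number of intervals of length $O(\sqrt{\eta/R})$. On each of them $M$ again varies by $O(1/R)$, so the excluded measure is $O(1/R)$. In both cases the fraction is $O(\sigma^{\delta/2})$.

\begin{thebibliography}{99}
\bibitem{HF} T. Hinderer and \'E. \'E. Flanagan, Phys. Rev. D \textbf{78}, 064028 (2008).
\bibitem{PW} A. Pound and B. Wardell, arXiv:2101.04592.
\bibitem{FH} \'E. \'E. Flanagan and T. Hinderer, Phys. Rev. Lett. \textbf{109}, 071102 (2012).
\bibitem{BYH} B. Bonga, H. Yang, and S. A. Hughes, Phys. Rev. Lett. \textbf{123}, 101103 (2019).
\bibitem{Berry} C. P. L. Berry, R. H. Cole, P. Ca\~nizares, and J. R. Gair, arXiv:1608.08951.
\bibitem{Levati} E. Levati and A. C\'ardenas-Avenda\~no, arXiv:2604.26011.
\bibitem{Pan} Z. Pan, H. Yang, L. Bernard, and B. Bonga, arXiv:2306.06576.
\bibitem{Nei97} A. I. Neishtadt, Celest. Mech. Dyn. Astron. \textbf{65}, 1 (1997).
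\bibitem{vdM} M. van de Meent, arXiv:1311.4457.
\bibitem{LW} G. Lukes-Gerakopoulos and V. Witzany, arXiv:2103.06724.
\bibitem{GYB} J. R. Gair, N. Yunes, and C. M. Bender, arXiv:1111.3605.
\bibitem{MG} D. P. Mihaylov and J. R. Gair, arXiv:1706.06639.
\bibitem{Can} P. Canizares, arXiv:2608.21193.
\bibitem{Lynch} P. Lynch, V. Witzany, M. van de Meent, and N. Warburton, arXiv:2405.21072.
\bibitem{GNO} Y. Gao, A. Neishtadt, and A. Okunev, arXiv:2212.13293.
\bibitem{NS} A. Neishtadt and T. Su, arXiv:1209.3397.
\end{thebibliography}

\end{document}
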